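\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[ruled, vlined]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\nxt}{next}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OVH}{\mathrm{OVH}}

\title{The Smoothed Complexity of Succinct Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give subquadratic algorithms for finding an exactly stable matching in
  the two-sided $d$-attribute and geometric models with real coordinates,
  provided that the participants are not crowded into small regions of the
  type space. A slight random perturbation of any market has this property.
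  If the types are independent and their densities are at most $\phi$ times
  the uniform density, the expected time is
  $2^{O(d)}\tilde O((\phi n)^{7/4+1/(4d)})$ for all $d\ge2$, and
  $\tilde O((\phi n)^{1+7/d})$ for fixed $d$. All stable pairs can be listed
  in the same time. Thus the smoothed exponent tends to $1$ as $d$ grows,
  although under the Orthogonal Vectors Hypothesis the worst case takes
  nearly quadratic time in superconstant dimension. For noise of constant
  magnitude, we show that the problem is strongly subquadratic up to dimension
  $c\log n$ for some $c>0$ and, under the same hypothesis, is not in dimension
  $\omega(\log n)$. We do not settle the worst case for constant $d$.
\end{abstract}

\section{Introduction}
The algorithm of Gale and Shapley \cite{GS} finds a stable matching of $n$ men
and $n$ women in time $O(n^2)$, and this cannot be improved when the preference
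lists are arbitrary \cite{NH,GNOR}. In a large market, however, preferences
usually come from a short description of each participant. In the
\emph{$d$-attribute} model of Bhatnagar, Greenberg and Randall \cite{BGR},
everyone has $d$ attributes and ranks the other side by a personal weighted sum
of their attributes. In the \emph{geometric} model, everyone has a location and
an ideal point in $\mathbb{R}^d$ and prefers partners who are near the ideal.
Either kind of market is given by $O(dn)$ numbers. Does it still take quadratic
time to clear?

K\"unnemann, Moeller, Paturi and Schneider \cite{KMPS} studied this question.
They showed that stability can be \emph{verified} in time
$n^{2-\Omega(1/d)}$ for constant $d$, and that finding and verifying are both
conditionally hard for $d=\omega(\log n)$. Their algorithms for \emph{finding}
a stable matching need one of two restrictions: the coordinates take only a few
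values, or one side has a single attribute. Arkin et al.\ \cite{Arkin} handle
geometric markets in which each participant's ideal equals his or her location.
None of these results applies when both sides have two real attributes and
their own weights, even if all of these numbers are uniformly random.

We answer the question in the sense of smoothed analysis \cite{ST}. An adversary
chooses the market, and each coordinate is then perturbed by a little noise.
For every $d\ge2$ we find an exactly stable matching of the resulting market in
strongly subquadratic expected time. For fixed noise the exponent is at most
$15/8$, and it approaches $1$ as $d$ grows. The algorithms are deterministic and
correct on all inputs. The noise is used only to ensure that no small region
contains too many participants.

Random markets have a long history. With independent uniform lists, deferred
acceptance makes $O(n\log n)$ proposals in expectation \cite{Wilson} and there
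are about $n\ln n$ stable pairs \cite{Pittel}. Gimbert, Mathieu and Mauras
\cite{GMM} bound the number of stable pairs for several correlated
distributions. The usual method is to reveal each list as it is needed. This is
of little help here, since the first few entries of a list can almost determine
the rest.

We use a deterministic obstruction instead. Among the pairs that deferred
acceptance has to examine closely, there are no two whose four members would all
gain by exchanging partners. We show that any set of pairs with this property is
thin in the space of types, and we give search structures that explore only its
neighborhood. Several ingredients come from other settings. The search is a
best-first traversal of a spatial hierarchy \cite{HS}. Our change of variables
is that of Minty \cite{Minty}, which McCann, Pass and Warren \cite{MPW} used to
bound the dimension of optimal transport plans. There an exchange is judged by
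the sum of the gains, while we need four separate gains. Our second algorithm
also uses the averaging argument from Kaufman's proof of the projection theorem
\cite{Kaufman} and the covering rule of Bar-Yehuda and Even \cite{BE}.

\section{Summary of Results}
All results hold in both the attribute model and the geometric model. A market
is \emph{$\phi$-smooth} if the types are independent and each has density at
most $\phi$ times the uniform density. Uniform noise of magnitude $\sigma$ gives
$\phi=\sigma^{-2d}$.

Section \ref{sec:cells} finds a stable matching in expected time
$2^{O(d)}\tilde O((\phi n)^{7/4+1/(4d)})$ for all $d\ge2$. For fixed $d$ this is
strongly subquadratic whenever $\sigma\ge n^{-1/(31d)}$. For fixed $\sigma$ it
is strongly subquadratic up to $d=c\log n$, where $c>0$ depends on $\sigma$.

Section \ref{sec:boxes} gives expected time $\tilde O((\phi n)^{1+7/d})$ for
fixed $d$. For $d>7/\varepsilon$ this is strongly subquadratic even at
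$\sigma=n^{-(1/2-\varepsilon)/d}$. For comparison, $n$ types spread evenly
through the type space are about $n^{-1/(2d)}$ apart.

Section \ref{sec:pairs} obtains the same bounds for verifying a matching and for
listing all stable pairs. In particular, a $\phi$-smooth market has
$\tilde O((\phi n)^{1+7/d})$ stable pairs in expectation.

Section \ref{sec:hardness} gives two lower bounds under the Orthogonal Vectors
Hypothesis. Without noise, time $n^{2-o(1)}$ is needed in superconstant
dimension. With constant noise, it is needed in dimension $\omega(\log n)$.

Finally, Section \ref{sec:other} treats Gaussian noise, and shows that for
constant $d$ it is enough to perturb two of the attributes and their weights.

\section{Preliminaries}
There are $n$ men and $n$ women. The \emph{type} of a participant $p$ consists
of weights $\alpha(p)\in[-1,1]^d$ and attributes $A(p)\in[-1,1]^d$. The value
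of $p'$ to $p$ is $\val_p(p')=f(\alpha(p),A(p'))$, where
\[
  f(x,y)=\ip{x}{y}-\frac{\gamma}{2}\|y\|^2,\qquad \gamma\in\{0,1\}.
\]
The case $\gamma=0$ is the $d$-attribute model. For $\gamma=1$ we have
$f(x,y)=(\|x\|^2-\|x-y\|^2)/2$, which is the geometric model with ideal
$\alpha(p)$ and location $A(p)$. Dividing all vectors by a common positive
number changes no preference, so any market can be placed in the cube.

A perfect matching $\mu$ is \emph{stable} if no man and woman strictly prefer
each other to their partners. A \emph{stable pair} is a pair that occurs in some
stable matching. We count arithmetic operations and comparisons on real numbers.
Logarithms are binary, and $\tilde O$ hides a fixed power of $\log n$.

A \emph{cube of level $i$} is one of the $2^{di}$ cubes of side $s_i=2^{1-i}$ in
the regular partition of $[-1,1]^d$. Our algorithms take a parameter $N$ with
$n\le N\le n^2$, and their running time depends on the following quantity.

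\begin{definition}
  The \emph{crowding} of a market is the least $\kappa\ge1$ with the following
  property. For all cubes $C$ and $D$, of levels $i$ and $j$, at most
  $\kappa(1+N2^{-d(i+j)})$ participants of either side have weights in $C$ and
  attributes in $D$.
\end{definition}

Following Beier and V\"ocking \cite{BV}, we call a random market
\emph{$\phi$-smooth} if the $2n$ types are independent and each has a density on
$[-1,1]^{2d}$ bounded by $\phi\,4^{-d}$. The densities may all be different. A
\emph{$\sigma$-perturbed} market, for $0<\sigma\le1/2$, is obtained from arbitrary
coordinates in $[-1/2,1/2]$ by adding independent uniform noise from
$[-\sigma,\sigma]$. It is $\sigma^{-2d}$-smooth.

For smooth markets we take $N=\phi n$. We may assume $\phi\le n$, since otherwise
ordinary deferred acceptance meets our bounds. If $\phi$ is unknown, we can
interleave the runs for $N=n,2n,4n,\dots$ at the cost of a logarithmic factor.

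\begin{lemma}\label{lem:crowding}
  A $\phi$-smooth market with $N=\phi n$ has
  $\mathbb{E}[\kappa^2]=O((d+\log n)^2)$.
\end{lemma}
\begin{proof}
  Let $\nu=2^{-d(i+j)}$. The number of men, or of women, in $C\times D$ is a sum
  of independent indicators with mean at most $\nu N$. For $t\ge6$, the Chernoff
  bound shows that it exceeds $t(1+\nu N)$ with probability at most $2^{-t}$.
  There are $O(2^dN\log N)$ products with $\nu>2^{-d}/N$. Every other product
  lies inside one with $2^{-d}/N<\nu\le1/N$. Hence
  $\Pr[\kappa>2t]=O(2^{d-t}N\log N)$, and the lemma follows by integration.
\end{proof}

\section{Finding Stable Matchings}

\subsection{Willing Partners and Exchanges}\label{sec:willing}
Each woman $w$ has a \emph{threshold} $\tau(w)$, initially $-\infty$. She is
\emph{willing} for $m$ if $\val_w(m)>\tau(w)$. We support two operations: raising
a threshold, and the query $\best(m)$, which returns a woman of highest value to
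$m$ among those willing for him, if there is one. Thresholds never fall, so an
unwilling woman stays unwilling.

Both of our structures keep a priority queue of \emph{items} for each man $m$. An
item is either a woman $w$, with key $\val_m(w)$, or a group of women, with a key
that is at least the value to $m$ of each of them. We maintain the invariant
\begin{equation}\label{eq:invariant}
  \text{every woman willing for $m$ belongs to some item in $m$'s queue.}
\end{equation}
A query inspects the item of largest key. If it is a willing woman, she is a
correct answer and stays in the queue. Otherwise the item is removed, other items
may be inserted, and the query continues. The cost is governed by the total
number of insertions.

\begin{lemma}\label{lem:da}
  Suppose a structure of this kind makes at most $K$ insertions on every
  sequence of operations. Then a stable matching can be found with $O(K)$
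  operations. If preferences are strict, it is the man-optimal one.
\end{lemma}
\begin{proof}
  While some man $m$ is free, match him with $w=\best(m)$, free her previous
  partner if she has one, and raise $\tau(w)$ to $\val_w(m)$. The query has an
  answer because some woman is unmatched. This is deferred acceptance with the
  immediately rejected proposals left out. Afterwards $w$ is unwilling for $m$,
  so no pair is returned twice. Each returned pair required an insertion.
\end{proof}

Call a pair $(m,w)$ \emph{$(\eta,\eta')$-critical} if at some moment
\begin{enumerate}
  \item[(i)] no woman willing for $m$ has value above $\val_m(w)+\eta$ to him, and
  \item[(ii)] $\tau(w)<\val_w(m)+\eta'$.
\end{enumerate}
Two pairs $(m,w)$ and $(m',w')$ admit an \emph{$(\eta,\eta')$-exchange} if
\begin{align*}
  \val_m(w')&>\val_m(w)+\eta, & \val_{w'}(m)&>\val_{w'}(m')+\eta',\\
  \val_{m'}(w)&>\val_{m'}(w')+\eta, & \val_w(m')&>\val_w(m)+\eta'.
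\end{align*}

\begin{lemma}\label{lem:exchange}
  On any sequence of operations, no two $(\eta,\eta')$-critical pairs admit an
  $(\eta,\eta')$-exchange.
\end{lemma}
\begin{proof}
  Suppose that $(m,w)$ and $(m',w')$ do, and that the moment for $(m,w)$ is no
  later than the moment for $(m',w')$. By (i), $w'$ is unwilling for $m$ at the
  first moment. From then on $\tau(w')\ge\val_{w'}(m)>\val_{w'}(m')+\eta'$,
  which contradicts (ii) for $(m',w')$.
\end{proof}

\subsection{Two or More Dimensions}\label{sec:cells}
We first show that a set without exchanges has small volume. View a pair of types
as a point $(\alpha,b,\beta,a)\in[-1,1]^{4d}$, where the man has weights $\alpha$
and attributes $a$, and the woman has weights $\beta$ and attributes $b$. The
definition of an exchange applies to any two such points.

\begin{lemma}\label{lem:volume}
  Let $d\ge2$. If no two points of a measurable set $S\subseteq[-1,1]^{4d}$ admit
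  an $(\eta,\eta)$-exchange, then $S$ has volume at most
  $2^{O(d)}(\eta/d)^{(d-1)/2}$.
\end{lemma}
\begin{proof}
  Replace $(\alpha,b)$ by $(c,z)$, where $c=\alpha+b$, and where $z=\alpha$ if
  $\gamma=0$ and $z=(\alpha-b)/2$ if $\gamma=1$. This preserves volume, and we
  have $c\in[-2,2]^d$ and $\|z\|\le\sqrt d$. Consider two points with $c=c'$ and
  $\|z\|=\|z'\|$. The first man gains $f(\alpha,b')-f(\alpha,b)$ from an exchange.
  This equals $\ip{z}{z-z'}$ if $\gamma=0$ and $(4\|z\|^2-\|z+z'\|^2)/2$ if
  $\gamma=1$. In both cases it is $\|z-z'\|^2/2$, and the second man gains the
  same amount. Replace $(\beta,a)$ by $(\tilde c,\tilde z)$ in the same way.

  Fix $c$, $\tilde c$, $r=\|z\|$ and $\tilde r=\|\tilde z\|$. The remaining
  freedom is a product of two spheres. Suppose it contains a point
  $(z_0,\tilde z_0)$ of $S$, and let $\rho=\sqrt{2\eta}$. Then each of its points
  in $S$ satisfies $\|z-z_0\|\le\rho$ or $\|\tilde z-\tilde z_0\|\le\rho$.

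  The first condition holds on at most a fraction $d(\rho/r)^{d-1}$ of the sphere.
  This is trivial for $\rho\ge r$. For $\rho<r$, the cone over the cap lies in a
  cylinder of radius $\rho$ and height $r$, while the ball contains a cone of
  radius $r$ and height $r$. The second condition is symmetric.

  The average of $\|z\|^{-(d-1)}$ over the ball of radius $\sqrt d$ is
  $d\cdot d^{-(d-1)/2}$. So $S$ fills at most a fraction
  $2d^2(2\eta/d)^{(d-1)/2}$ of a product of two such balls and two copies of
  $[-2,2]^d$. That product has volume $2^{O(d)}$.
\end{proof}

A \emph{cell} of level $\ell$ is a product of two cubes of level $\ell$, viewed
as a set of types. Let $L=\lfloor(\log N)/(2d)\rfloor$. The cells of levels
$0,\dots,L$ that contain women form a tree. We take the children of a cell of
level $L$ to be its women. For each cell $J$, fix a woman $w_J$ in it and let
$\tau(J)$ be the least threshold in it. If we list the women in tree order, each
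cell is an interval. A segment tree therefore provides $\tau(J)$ and supports
raising a threshold in time $O(\log n)$.

Let $\delta_\ell=3ds_\ell$. The partial derivatives of $f(x,y)$ are bounded in
absolute value by $1$ in $x$ and by $2$ in $y$. So a value changes by at most
$\delta_\ell$ when both types move within their cells of level $\ell$. The key of
a cell $J$ of level $\ell$ is $\val_m(w_J)+\delta_\ell$. Initially every queue
contains the root.

\medskip
\begin{algorithm}[H]
\While{$m$'s queue is not empty}{
  Let $J$ be the item of largest key.\\
  \lIf{$J$ is a woman willing for $m$}{\Return{$J$}}
  Remove $J$.\\
  \If{$J$ is a cell of level $\ell$ and $\tau(J)<\val_{w_J}(m)+\delta_\ell$}{
    \emph{Expand} $J$ by inserting its children.
  }
}
\Return{none}
\caption{Computing $\best(m)$ with Cells}
\label{alg:cells}
\end{algorithm}

\begin{theorem}\label{thm:cells}
  For $d\ge2$, a stable matching of a market with crowding $\kappa$ can be found
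  in time $2^{O(d)}\tilde O(\kappa^2N^{7/4+1/(4d)})$. For a $\phi$-smooth market
  the expected time is $2^{O(d)}\tilde O((\phi n)^{7/4+1/(4d)})$.
\end{theorem}
\begin{proof}
  If Algorithm \ref{alg:cells} removes a cell without expanding it, every woman in
  the cell is unwilling for $m$. So \eqref{eq:invariant} holds.

  Fix a level $\ell$, and put $q=2^\ell$ and $\delta=\delta_\ell=6d/q$. Call a pair
  $(I,J)$ of cells of this level \emph{active} if some man $m$ in $I$ expands $J$.
  Let $w$ be a woman of least threshold in $J$ at that moment. Then the key of $J$
  is at most $\val_m(w)+2\delta$, and $\tau(w)<\val_w(m)+2\delta$. Since $J$ has
  the largest key, $(m,w)$ is $(2\delta,2\delta)$-critical.

  Let $S$ be the union of the active products $I\times J$. If two points of $S$
  admitted a $(4\delta,4\delta)$-exchange, the critical pairs in their products
  would admit a $(2\delta,2\delta)$-exchange, contrary to Lemma
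  \ref{lem:exchange}. Each product has volume $(2/q)^{4d}$. By Lemma
  \ref{lem:volume}, the number of active pairs is at most
  \begin{equation}\label{eq:active}
    2^{O(d)}q^{4d-(d-1)/2}.
  \end{equation}
  Since $q^{2d}\le N$, a cell contains at most $2\kappa Nq^{-2d}$ participants of
  either side. The number of expansions at level $\ell$ is therefore at most
  \[
    2^{O(d)}\kappa Nq^{2d-(d-1)/2}\le 2^{O(d)}\kappa N^{2-(d-1)/(4d)}.
  \]
  An expansion inserts at most $4^d$ items if $\ell<L$, and at most
  $2\kappa\,4^d$ items if $\ell=L$. There are $O(\log n)$ levels, and each item
  and each operation costs $O(d+\log n)$ time. Lemmas \ref{lem:da} and
  \ref{lem:crowding} complete the proof.
\end{proof}

\subsection{Large Constant Dimension}\label{sec:boxes}
In this subsection $d$ is fixed, and hidden constants may depend on it.

Algorithm \ref{alg:cells} is wasteful in two ways. In a cell of side $s$ it knows
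values only to within $O(s)$, although accuracy $O(s^2)$ is available at little
cost. It also refines the coordinates that determine the men's preferences
together with those that determine the women's, even when only one of the two
needs it. We address both problems.

\paragraph{Blocks and boxes.}
We define a hierarchy of partitions of the set of all pairs $(m,w)$. A
\emph{men's block} of level $i$ is given by cubes $C,D$ of level $i$ and an
interval $Z$ of length $ds_i^2$. Write $\alpha_C$ for the center of $C$. The block
consists of those pairs in its parent that satisfy
\[
  \alpha(m)\in C,\qquad A(w)\in D,\qquad f(\alpha_C,A(w))\in Z.
\]
The root has $Z=[-2d,2d]$ and contains all pairs. To split a block, consider
subcubes $C'\subseteq C$ and $D'\subseteq D$ of level $i+1$. We have
$f(\alpha_{C'},b)=f(\alpha_C,b)+\ip{\alpha_{C'}-\alpha_C}{b}$, and the last term
varies by at most $ds_i^2/8$ over $b\in D'$. The new values thus lie in a known
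interval of length $\frac98ds_i^2<5ds_{i+1}^2$. Covering it by five disjoint
intervals gives five children for each choice of $(C',D')$.

Let $e_i=2ds_i^2$. If $(m,w)$ and $(m,w')$ lie in the same men's block of level
$i$, then
\begin{equation}\label{eq:flat}
  |\val_m(w)-\val_m(w')|\le ds_i^2+|\ip{\alpha(m)-\alpha_C}{A(w)-A(w')}|\le e_i .
\end{equation}
\emph{Women's blocks} are defined in the same way from $\alpha(w)$ and $A(m)$.

A \emph{box} $P$ of \emph{shape} $(i,j)$ is a nonempty intersection of a men's
block of level $i$ and a women's block of level $j$. Its \emph{depth} is $i+j$.
It is a product $I_P\times J_P$ of a set of men and a set of women, and we fix a
pair $(m_P,w_P)$ in it.

Let $T$ be a positive integer, to be chosen depending only on $d$. A \emph{part}
of $P$ is a box whose blocks descend from those of $P$ and whose shape is
$(i+u,j+v)$, with $u,v\ge0$ and $\max(u,v)=T$. Its \emph{capacity} is
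$2^{-(d+7)(u+v)}$. The parts with $u=v=T$ are the \emph{tiles} of $P$. They
partition $P$, and each tile lies below exactly $2T+1$ parts, counting itself.

\paragraph{The search.}
Let $L=\lceil(\log N)/d\rceil$, and call a box \emph{terminal} if its depth is at
least $L$. We grow a tree of \emph{opened} boxes, shared by all men, starting from
the box of shape $(0,0)$. A box opened under two parents is treated as two nodes.
When a nonterminal box $P$ is opened we compute its parts, in time
$O(|I_P|+|J_P|)$. Each tile receives a list of its women and a \emph{charge},
initially zero. A part is \emph{full} if the charges of the tiles below it sum to
its capacity.

A man $m$ \emph{enters} a terminal box by inserting all its women into his queue.
He enters a nonterminal box by inserting each of its tiles $Q$ with $m\in I_Q$. A
tile of shape $(i,j)$ has key $\val_m(w_Q)+e_i$, which is valid by
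\eqref{eq:flat}. Initially every man enters the root.

\medskip
\begin{algorithm}[H]
\While{$m$'s queue is not empty}{
  Let $Q$ be the item of largest key.\\
  \lIf{$Q$ is a woman willing for $m$}{\Return{$Q$}}
  Remove $Q$.\\
  \If{$Q$ is a tile, of shape $(i,j)$, of the opened box $P$}{
    \While{$Q$'s list has a first woman $w$, and $\tau(w)\ge\val_w(m_Q)+e_j$}{
      Delete $w$ from the list.
    }
    \If{$Q$'s list is not empty}{
      Mark $Q$ as \emph{active}.\\
      \If{$Q$ lies below no child of $P$}{
        Raise the charge of $Q$ until some part above $Q$ is full.\\
        Open that part as a child of $P$.
      }
      Let $m$ enter a child of $P$ above $Q$, unless he has already entered it.
    }
  }
}
\Return{none}
\caption{Computing $\best(m)$ with Boxes}
\label{alg:boxes}
\end{algorithm}

\begin{lemma}\label{lem:active}
  Algorithm \ref{alg:boxes} maintains \eqref{eq:invariant}. Every active tile of
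  shape $(i,j)$ contains a $(2e_i,2e_j)$-critical pair.
\end{lemma}
\begin{proof}
  Suppose that $m$ has entered $P$ and that $w\in J_P$ is willing for him. We show
  by downward induction on the depth of $P$ that $w$ belongs to an item in his
  queue. This is clear for terminal $P$. Otherwise, $m$ inserted the tile $Q$ that
  contains $(m,w)$. By \eqref{eq:flat} for women's blocks, a woman deleted from
  $Q$'s list is unwilling for every man in $I_Q$, so $w$ is still on the list.
  Thus either $Q$ is still in the queue, or $m$ has entered a child of $P$ above
  $Q$ and the induction hypothesis applies.

  Now suppose that $m$ marks $Q$ as active, and let $w$ be first on its list. By
  \eqref{eq:flat}, the key of $Q$ is at most $\val_m(w)+2e_i$, and
  $\tau(w)<\val_w(m)+2e_j$. Since $Q$ had the largest key, $(m,w)$ is critical.
\end{proof}

The charging rule never exceeds a capacity, so a large total charge would have to
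be widely spread. The next lemma shows that this would force an exchange.

\begin{lemma}\label{lem:charge}
  There is a constant $c_d$, independent of $T$, such that the tiles of any opened
  box have total charge at most $c_d(5/8)^T$.
\end{lemma}
\begin{proof}
  In this proof hidden constants do not depend on $T$. Let $P$ have shape $(i,j)$,
  and put $\theta=s_{i+T}$ and $\tilde\theta=s_{j+T}$. Choose a critical pair $z$
  in each active tile, and let $p(z)$ be the charge of that tile. Let
  $W=\sum_zp(z)$ be the total charge. By Lemmas \ref{lem:exchange} and
  \ref{lem:active}, no two chosen pairs admit a
  $(4d\theta^2,4d\tilde\theta^2)$-exchange. We give the pairs random labels and
  count collisions in two ways.

  \emph{Labels.} Let $C,D$ be the cubes of the men's block of $P$, with centers
  $\alpha_C$ and $b_D$. For $z=(m,w)$ put
  \[
    x=\alpha(m)-\alpha_C,\qquad y=A(w)-b_D,\qquad g=f(\alpha_C,A(w)).
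  \]
  Let $\Lambda$ be the $d\times d$ identity plus a random symmetric matrix whose
  entries on and above the diagonal are independent and uniform in
  $[-\frac1{2d},\frac1{2d}]$. Every vector $\xi$ satisfies
  $\ip{\xi}{\Lambda\xi}\ge\|\xi\|^2/2$ and
  $\|\Lambda\xi\|_\infty\le\frac32\|\xi\|_\infty$. Write
  \[
    y+\Lambda x=c+r\quad\text{with } c\in\theta\mathbb{Z}^d,\ r\in[0,\theta)^d,
    \qquad\text{and put}\quad \Phi=g+\ip{x}{r}-\tfrac12\ip{x}{\Lambda x}.
  \]
  The men's label of $z$ is $(c,\lfloor\Phi/\theta^2\rfloor)$. The coordinates of
  $x$ and $y$ are $O(2^T\theta)$, and $g$ ranges over an interval of length
  $d4^T\theta^2$. So there are $O(2^{(d+2)T})$ men's labels. Define the women's
  label in the same way, using $\tilde\theta$ and an independent matrix. Two pairs
  \emph{collide} if both labels agree. For every outcome, Cauchy--Schwarz gives
  \begin{equation}\label{eq:lower}
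    \sum_{z,z'\text{ collide}}p(z)p(z')=\Omega\bigl(W^2\,2^{-2dT}\,16^{-T}\bigr),
  \end{equation}
  where the sum is over ordered pairs and includes $z=z'$.

  \emph{Colliding pairs are close on one side.} Let
  $R=\max(\|x-x'\|_\infty,\|y-y'\|_\infty)$, and let $\tilde R$ be the
  corresponding distance on the women's side. Put $\Delta=x-x'$, and suppose that
  the men's labels agree. Then
  \begin{equation}\label{eq:same}
    y'-y=\Lambda\Delta+r'-r .
  \end{equation}
  Hence $\|y-y'\|_\infty\le\theta+\frac32\|\Delta\|_\infty$, and so
  \begin{equation}\label{eq:far}
    \|\Delta\|_\infty\ge R/2\qquad\text{whenever } R\ge4\theta .
  \end{equation}
  Using \eqref{eq:same} and the symmetry of $\Lambda$, we compute
  \begin{align*}
    \val_m(w')-\val_m(w)&=g'-g+\ip{x}{y'-y}\\
      &=\Phi'-\Phi+\tfrac12\ip{\Delta}{\Lambda\Delta}+\ip{\Delta}{r'}
      \;>\;-\theta^2+\tfrac14\|\Delta\|^2-\sqrt d\,\theta\|\Delta\| .
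  \end{align*}
  If $R\ge14d\theta$, then $\|\Delta\|\ge7d\theta$, and the last expression is at
  least $(\frac{21}4d^2-1)\theta^2\ge4d\theta^2$. The gain of $m'$ obeys the same
  bound, and the same argument applies to the women. Since there is no exchange,
  any two colliding pairs have $R<14d\theta$ or $\tilde R<14d\tilde\theta$.

  \emph{Distant pairs rarely collide.} We claim that for $R>0$ the men's labels
  agree with probability at most $(4d\theta/R)^d$. We may assume $R\ge4\theta$, and
  by \eqref{eq:far} that $|\Delta_k|\ge R/2$ for some $k$. Fix the entries of
  $\Lambda$ outside row and column $k$. Reveal the entries $\Lambda_{lk}$ one at a
  time, with $\Lambda_{kk}$ last. Coordinate $l$ of \eqref{eq:same} confines
  $\Lambda_{lk}$ to an interval of length $2\theta/|\Delta_k|\le4\theta/R$, while
  this entry is uniform on an interval of length $1/d$. This proves the claim. The
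  same bound holds for the women's labels.

  \emph{Counting.} Fix $z$ and consider the pairs $z'$ with $R<14d\theta$. Classify
  them by the largest $v\in\{0,\dots,T\}$ for which $\tilde R\le s_{j+v}$. A pair
  in class $v$ collides with $z$ with probability $O(2^{-d(T-v)})$. This is trivial
  for $v=T$, and otherwise follows from the claim for the women's labels.

  The pairs in class $v$ meet only $O(1)$ choices of cubes $(C',D')$ of level $i+T$
  on the men's side, and $O(1)$ choices of level $j+v$ on the women's side. Each
  level multiplies the number of blocks with given cubes by at most five. So the
  class lies in $O(5^{T+v})$ parts, each of capacity $2^{-(d+7)(T+v)}$. The
  expected charge of those $z'$ that collide with $z$ is therefore
  \[
    \sum_{v=0}^TO\bigl(5^{T+v}\,2^{-(d+7)(T+v)}\,2^{-d(T-v)}\bigr)
    =O\bigl(2^{-2dT}(5/128)^T\bigr).
  \]
  The pairs with $\tilde R<14d\tilde\theta$ are handled symmetrically. Thus the
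  sum in \eqref{eq:lower} has expectation $O(W2^{-2dT}(5/128)^T)$. Comparing the
  two bounds gives $W=O((80/128)^T)=O((5/8)^T)$.
\end{proof}

\begin{theorem}\label{thm:boxes}
  For fixed $d$, a stable matching of a market with crowding $\kappa$ can be found
  in time $\tilde O(\kappa^2N^{1+7/d})$. For a $\phi$-smooth market the expected
  time is $\tilde O((\phi n)^{1+7/d})$.
\end{theorem}
\begin{proof}
  Choose $T$ so that $(2T+1)c_d(5/8)^T\le1/2$. The children of an opened box are
  full, and each tile lies below at most $2T+1$ of them. By Lemma
  \ref{lem:charge}, their capacities sum to at most $1/2$. For a box $P$ of depth
  $t$, put $\pi(P)=2^{-(d+7)t}$. Then the values of $\pi$ on the children of $P$
  sum to at most $\pi(P)/2$, so $\sum_P\pi(P)\le2$ over all opened boxes.

  An opened box has depth $t<L+2T$, so $2^t=O(N^{1/d})$. By the definition of
  crowding,
  \[
    |I_P|+|J_P|=O(\kappa N2^{-dt})=O\bigl(\kappa N^{1+7/d}\,\pi(P)\bigr).
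  \]
  Hence $\sum_P(|I_P|+|J_P|)=O(\kappa N^{1+7/d})$. This bounds the cost of opening
  boxes and of all deletions from lists. Each man in $I_P$ enters $P$ at most once.
  He then inserts $O(1)$ tiles, or $|J_P|=O(\kappa)$ women if $P$ is terminal. So
  there are $O(\kappa^2N^{1+7/d})$ insertions, each accounting for $O(\log n)$
  further time. Lemmas \ref{lem:da} and \ref{lem:crowding} complete the proof.
\end{proof}

\section{Verification and Stable Pairs}\label{sec:pairs}
Our bounds on insertions hold for every sequence of operations. They therefore
apply to the other problems considered in \cite{KMPS} as well. We use the
following standard facts about rotations.

\begin{lemma}[{\cite[Section 2.5]{GI}}]\label{lem:rotations}
  Assume strict preferences. Let $\mu^*$ be the woman-optimal stable matching, let
  $\mu$ be any stable matching, and set $\tau(w)=\val_w(\mu(w))$ for all $w$. Call
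  $m$ \emph{unfinished} if $\mu(m)\ne\mu^*(m)$.
  \begin{enumerate}
    \item If $m$ is unfinished, then $\best(m)$ exists and
      $\nxt(m)=\mu(\best(m))$ is unfinished.
    \item If each man $m$ on a cycle of $\nxt$ moves to $\best(m)$, the resulting
      matching is stable.
    \item If such moves lead from the man-optimal matching to $\mu^*$, then every
      stable pair occurs in one of the matchings on the way.
  \end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:pairs}
  Within the time bounds of Theorems \ref{thm:cells} and \ref{thm:boxes}, we can
  decide whether a given matching is stable. If preferences are strict, which
  holds almost surely in a smooth market, we can also list all stable pairs and
  all pairs that belong to every stable matching.
\end{theorem}
\begin{proof}
  To verify $\mu$, raise each $\tau(w)$ to $\val_w(\mu(w))$. Then $\mu$ is unstable
  exactly when some man $m$ strictly prefers $\best(m)$ to $\mu(m)$.

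  For the rest, compute the man-optimal matching and, with the sides exchanged,
  $\mu^*$. A pair belongs to every stable matching exactly when it belongs to these
  two. We walk from the first to the second as in Gusfield's algorithm
  \cite{Gusfield}, keeping a stack of men in which each man is $\nxt$ of the one
  below. If the stack is empty, push an unfinished man. Otherwise compute $\nxt$ of
  the top man. If that man is not on the stack, push him. If he is, pop the
  resulting cycle, move its men and raise the thresholds of their new partners.

  The links between the remaining men stay valid. Indeed, the women who define them
  keep their partners, and no woman becomes willing. Every pushed man is eventually
  popped and moved to a new partner, who was an item in his queue. So if the
  structure makes at most $K$ insertions, the walk takes $O(n+K)$ operations. By
  Lemma \ref{lem:rotations} it meets every stable pair.
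\end{proof}

\section{Conditional Hardness}\label{sec:hardness}

\subsection{Background}
The lower bounds of \cite{KMPS} pass through the orthogonal vectors problem. We
assume its hardness directly, for randomized algorithms.

\begin{definition}
  The \emph{Orthogonal Vectors Hypothesis} ($\OVH$) states that for every
  $\varepsilon>0$ there is a $c$ such that no algorithm decides in time
  $O(n^{2-\varepsilon})$ whether two sets of $n$ vectors in $\{0,1\}^{c\log n}$
  contain an orthogonal pair, one vector from each set.
\end{definition}

\begin{lemma}[Saha, Xu and Ye \cite{SXY}]\label{lem:sxy}
  Assuming $\OVH$, maximum inner product and Euclidean bichromatic closest pair on
  $n$ points require time $n^{2-o(1)}$ in every efficiently constructible dimension
  $d=\omega(1)$.
\end{lemma}

\begin{lemma}[Rubinstein \cite{Rubinstein}]\label{lem:rub}
  Assuming $\OVH$, for every $\varepsilon>0$ there are $\delta>0$ and $c$ such that
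  the least Hamming distance between two sets of $n$ vectors in $\{0,1\}^{c\log n}$
  cannot be approximated within a factor $1+\delta$ in time $O(n^{2-\varepsilon})$.
\end{lemma}

\subsection{Markets Without Noise}
Combining Lemma \ref{lem:sxy} with the reduction of \cite{KMPS} shows that some
restriction on the market is necessary in Theorem \ref{thm:cells}.

\begin{corollary}\label{cor:gap}
  Let $d=\omega(1)$ be efficiently constructible with $d=o(\log n)$. Assuming
  $\OVH$, finding a stable matching requires time $n^{2-o(1)}$ in the worst case.
  For every fixed $\sigma$, it takes expected time $n^{7/4+o(1)}$ in
  $\sigma$-perturbed markets.
\end{corollary}
\begin{proof}
  Given two point sets, create a man for each point of the first and a woman for
  each point of the second. Use the point as both weights and attributes. A pair of
  largest inner product (for $\gamma=0$) or least distance (for $\gamma=1$) blocks
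  any matching that contains no equally good pair. So a stable matching reveals the
  optimum. The upper bound is Theorem \ref{thm:cells} with $\phi=n^{o(1)}$.
\end{proof}

\subsection{Markets With Constant Noise}
Next we show that the logarithmic limit on the dimension cannot be removed.

\begin{theorem}\label{thm:hard}
  Assume $\OVH$. For every $\sigma\in(0,1/2]$ and $\varepsilon>0$ there is a $C$
  such that no algorithm finds a stable matching in expected time
  $O(n^{2-\varepsilon})$ in all $\sigma$-perturbed markets with $d=C\log n$.
\end{theorem}
\begin{proof}
  We may assume $\varepsilon<1/2$. Take $\delta$ and $c$ from Lemma \ref{lem:rub}.
  Let $U,V$ be an instance with least distance $h$. Choose $\beta>0$ so small that
  a Hamming ball of radius $\beta\log n$ in $\{0,1\}^{c\log n}$ has at most
  $\sqrt n$ points. By searching these balls around the points of $U$, in time
  $\tilde O(n^{3/2})$, we either find $h$ or learn that $h>\beta\log n$.

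  In the latter case, write the bits as $\pm1/2$ and repeat each coordinate $r$
  times, so that $d=rc\log n$. Create a man for each vector of $U$ and a woman for
  each vector of $V$, with that vector as both weights and attributes, and add the
  noise. Consider a man and a woman whose original vectors have distance $t$. The
  value of either to the other is a sum of $d$ independent terms in $[-3/2,1]$. Its
  mean is $a-rt/2$, where $a$ is the same for all pairs. By Hoeffding's inequality,
  with probability $1-o(1)$ all $2n^2$ values are within
  $4\sqrt{d\log n}=4\sqrt{rc}\log n$ of their means. Choose the constant $r$ so that
  this is less than $r\delta\beta(\log n)/4$.

  Then both members of a pair at distance $h$ prefer each other to every partner at
  distance more than $(1+\delta)h$. So every stable matching contains a pair at
  distance at most $(1+\delta)h$. Stopping the assumed algorithm after ten times its
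  expected time bound gives an approximation algorithm that contradicts Lemma
  \ref{lem:rub}.
\end{proof}

The proof uses only that the noise terms are independent, identically distributed,
bounded and of mean zero. It therefore also covers noise drawn with $O(\log n)$
bits.

\section{Other Noise Models}\label{sec:other}

\subsection{Gaussian Noise}
Let $d$ be fixed, and add independent Gaussian noise of standard deviation
$\sigma\le1$ to coordinates in $[-1,1]$. After division by a suitable
$O(\sqrt{\log n})$ factor, all types lie in $[-1,1]^{2d}$ with probability at least
$1-1/n$. If they do not, we run ordinary deferred acceptance. The proof of Lemma
\ref{lem:crowding} uses only independence and an upper bound on the densities. So
Theorems \ref{thm:cells}--\ref{thm:pairs} apply with
$\phi=O(\sqrt{\log n}/\sigma)^{2d}$.

\subsection{Noise in Few Coordinates}
Some attributes, such as membership in a group, may be known exactly. For constant
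$d$, two noisy coordinates are enough for a subquadratic bound.

\begin{theorem}
  Let $2\le k\le d$. Suppose that the last $d-k$ weights and attributes of every
  participant are fixed arbitrarily. Suppose that the first $k$ weights and
  attributes are drawn independently for each participant, with joint density at
  most $\phi\,4^{-k}$ on $[-1,1]^{2k}$. Then a stable matching can be found in
  expected time $2^{O(d)}\tilde O((\phi n)^{2-(k-1)/(4d)})$.
\end{theorem}
\begin{proof}
  Run Algorithm \ref{alg:cells} with $N=\phi n$. Fix a level $\ell$ and let
  $q=2^\ell$. Divide each side into $q^{2d-2k}$ groups according to the cell of the
  fixed coordinates. A cell contains at most
  $\lambda(G)=\kappa'(1+\phi|G|q^{-2k})$ members of a group $G$. Here $\kappa'$ is
  common to all levels and has $\mathbb{E}[\kappa'^2]=O(\log^2n)$, by the Chernoff
  bound of Lemma \ref{lem:crowding} applied to the $O(N)$ cells. Note that
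  $\sum_G\lambda(G)\le2\kappa'Nq^{-2k}$ on either side.

  Take a group $G$ of men and a group $H$ of women. Slice the set $S$ from the proof
  of Theorem \ref{thm:cells} by setting the fixed coordinates to one point in the
  cell of $G$ and one in the cell of $H$. These coordinates then cancel from all
  four gains. Lemma \ref{lem:volume} in dimension $k$, together with
  $(d/k)^k=2^{O(d)}$, shows that $G$ and $H$ account for at most
  $2^{O(d)}q^{4k-(k-1)/2}$ active pairs of cells.

  Each of these causes at most $4^d\lambda(G)$ insertions if $\ell<L$, and at most
  $\lambda(G)\lambda(H)$ if $\ell=L$. Summing over $G$ and $H$ gives
  $2^{O(d)}\kappa'Nq^{2d-(k-1)/2}$ in the first case and
  $2^{O(d)}\kappa'^2N^2q^{-(k-1)/2}$ in the second. Both are at most
  $2^{O(d)}\kappa'^2N^{2-(k-1)/(4d)}$, and Lemma \ref{lem:da} applies.
\end{proof}

\section{Conclusion and Open Problems}
After a small perturbation, two-sided attribute and geometric markets of any
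constant dimension $d\ge2$ can be cleared exactly in strongly subquadratic time,
and the exponent tends to $1$ as $d$ grows.

The worst-case question of \cite{BGR,KMPS} for constant $d$ is not resolved here.
Our bounds deteriorate when many types lie close together. In particular they give
nothing for the $d$-list model, where large groups share one weight vector.
Corollary \ref{cor:gap} indicates that a worst-case algorithm would have to behave
quite differently from ours as $d$ grows.

The smoothed bounds also leave room for improvement. We do not know the right
exponent for small $d$, and we have no subquadratic bound for geometric
preferences on a line. The constant in Theorem \ref{thm:boxes} grows very quickly
with $d$. Finally, for constant noise, is the problem strongly subquadratic at
$d=C\log n$ for every constant $C$?

\end{document}
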